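\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\MAT}{P_{\mathcal{I}}^c(E)}

\title{On the linear description of the cardinality constrained matroid polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a matroid and a list of permitted cardinalities, the cardinality constrained matroid polytope is the convex hull of the independent sets whose size is on the list. Maurras and Stephan~\cite{MS} showed that it is determined by the nonnegativity constraints, the rank inequalities, two cardinality bounds, and the rank induced forbidden set inequalities. We give a short proof of this theorem from the matroid axioms. We approximate a solution of the system as closely as possible by a convex combination of independent sets with the same coordinate sum, and a single exchange shows that the error is zero. The proof uses neither Edmonds' description of the matroid polytope, nor the greedy algorithm, nor linear programming duality.
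\end{abstract}

\section{Introduction}

A \emph{matroid} $M=(E,\mathcal{I})$ consists of a finite set $E$ and a nonempty family $\mathcal{I}$ of subsets of $E$, the \emph{independent sets}. The family is closed under taking subsets and satisfies the \emph{augmentation axiom}: if $I,J\in\mathcal{I}$ and $|I|<|J|$, then $I+e\in\mathcal{I}$ for some $e\in J\setminus I$. Here $+e$ and $-e$ stand for adding and deleting an element. The \emph{rank} $r(F)$ of $F\subseteq E$ is the largest size of an independent subset of $F$. We write $\chi^F$ for the incidence vector of $F$, and $x(F):=\sum_{e\in F}x_e$ for $x\in\mathbb{R}^E$. Loops are allowed.

Fix a \emph{cardinality sequence} $c=(c_1,\dots,c_m)$, that is, $m\geq 2$ integers with $0\leq c_1<\dots<c_m\leq r(E)$. The \emph{cardinality constrained matroid polytope} is
\[
\MAT:=\operatorname{conv}\bigl\{\chi^I : I\in\mathcal{I},\ |I|\in\{c_1,\dots,c_m\}\bigr\}.
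\]
If no cardinality is forbidden, this is the matroid polytope, whose linear description was found by Edmonds~\cite{Edmonds1971}. The case in which all subsets of $E$ are independent was settled by Maurras~\cite{Maurras77} and Camion and Maurras~\cite{CM82}, and again by Gr\"otschel~\cite{Groetschel}. Following work of Kaibel and Stephan~\cite{KS} on cycles and paths, Maurras and Stephan~\cite[Theorem 2.1]{MS} proved that, for every matroid, $\MAT$ is the solution set of
\begin{gather}
(c_{p+1}-r(F))\,x(F)-(r(F)-c_p)\,x(E\setminus F)\leq c_p(c_{p+1}-r(F)) \nonumber\\
\text{for all $p\in\{1,\dots,m-1\}$ and $F\subseteq E$ with $c_p<r(F)<c_{p+1}$,} \label{FS}\\[1mm]
c_1\leq x(E)\leq c_m, \label{bounds}\\
x(F)\leq r(F)\quad\text{for all } F\subseteq E, \label{rank}\\
x_e\geq 0\quad\text{for all } e\in E. \label{nn}
\end{gather}
These are the \emph{rank induced forbidden set inequalities}, the \emph{cardinality bounds}, the \emph{rank inequalities}, and the \emph{nonnegativity constraints}, respectively.

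The proof in~\cite{MS} shows that every valid inequality is dominated by one of \eqref{FS}--\eqref{nn}. It runs through a dozen cases, organized by the signs of the coefficients and of the right hand side, and it invokes Edmonds' theorem. The result was extended to polymatroids by Maurras, Spiegelberg, and Stephan~\cite{SS,MSS}. The simplest earlier proof that we know of is due to Fujishige and Ma{\ss}berg~\cite{FM}. They start from linear descriptions for the single cardinalities and interpolate between them. They show that the interpolated system is complete exactly when the given systems are \emph{dual consistent}, a compatibility condition on the optimal solutions of the dual linear programs. For matroids and polymatroids, the greedy algorithm supplies this condition.

The proof below needs no description for a single cardinality and no dual solutions. It takes a nearest point $y$ to a given solution $x$ and looks at just one set, $F=\{e: y_e<x_e\}$. Three of its ingredients come from earlier work. The interpolated form \eqref{secant} of the inequalities is the one used in~\cite{FM}. Reading off a tight set from the signs of a point of minimum norm is Fujishige's idea for submodular function minimization~\cite{Fujishige80,Fujishige84}, where the polytope is given by its inequalities. Improving a convex combination of independent sets by exchanges is the principle of Cunningham's membership algorithm~\cite{Cunningham}. Our contribution is to combine them into a direct proof, in which one exchange suffices.

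Section 2 contains the whole proof, including the validity of the system, followed by a consequence for the separation problem. In Section 3 we compare the argument with the earlier ones.

\section{Polyhedral analysis of $\MAT$}

We first put the inequalities into a common form. For $p\in\{1,\dots,m-1\}$ and $F\subseteq E$, let $\ell_{p,F}$ be the affine function that agrees with the concave function $t\mapsto\min\{t,r(F)\}$ at $t=c_p$ and $t=c_{p+1}$. Explicitly,
\[
\ell_{p,F}(t)=
\begin{cases}
r(F) & \text{if } r(F)\leq c_p,\\[1mm]
c_p+\dfrac{r(F)-c_p}{c_{p+1}-c_p}\,(t-c_p) & \text{if } c_p<r(F)<c_{p+1},\\[3mm]
t & \text{if } r(F)\geq c_{p+1}.
\end{cases}
\]
Every solution of \eqref{FS}--\eqref{nn} satisfies
\begin{equation}\label{secant}
x(F)\leq \ell_{p,F}(x(E)).
\end{equation}
Indeed, in the first case \eqref{secant} is the rank inequality, in the second it is \eqref{FS} divided by $c_{p+1}-c_p$ and rearranged, and in the third it says $x(E\setminus F)\geq 0$.

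\subsection{Completeness of the linear description}

\begin{Theorem}[Maurras and Stephan~\cite{MS}]\label{main}
A vector $x\in\mathbb{R}^E$ belongs to $\MAT$ if and only if it satisfies \eqref{FS}--\eqref{nn}.
\end{Theorem}

\begin{proof}
\emph{Necessity.} Let $I\in\mathcal{I}$ have a permitted cardinality. Clearly, $\chi^I$ satisfies \eqref{bounds}--\eqref{nn}. Since $|I|$ is not strictly between $c_p$ and $c_{p+1}$, concavity gives $|I\cap F|\leq\min\{|I|,r(F)\}\leq\ell_{p,F}(|I|)$. So $\chi^I$ satisfies \eqref{secant}, and in particular \eqref{FS}.

\emph{Sufficiency.} Let $x$ satisfy the system, and choose $p$ with $c_p\leq x(E)\leq c_{p+1}$. Consider the convex combinations $y=\sum_I\lambda_I\chi^I$ of independent sets of size $c_p$ or $c_{p+1}$ such that $y(E)=x(E)$. They form a compact set, which is nonempty because independent sets of both sizes exist. Take such a $y$ at minimum Euclidean distance from $x$, and put
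\[
F:=\{e\in E: y_e<x_e\}.
\]
We claim that
\begin{equation}\label{tight}
|I\cap F|=\min\{|I|,r(F)\}\qquad\text{whenever }\lambda_I>0.
\end{equation}
Suppose that this fails for $I$. Since $|I\cap F|<r(F)$, there is an $e\in F\setminus I$ such that $(I\cap F)+e$ is independent. Since $|I\cap F|<|I|$, this set has at most $|I|$ elements, so it can be augmented from $I$ to an independent set of size $|I|$. The result is $I+e-f$ for some $f\in I\setminus F$. Now move a small weight $\varepsilon>0$ from $I$ to $I+e-f$. This raises $y_e$ and lowers $y_f$ by $\varepsilon$, preserves $y(E)$, and changes $\|x-y\|_2^2$ by
\[
2\varepsilon\bigl(\varepsilon-(x_e-y_e)-(y_f-x_f)\bigr).
\]
As $y_e<x_e$ and $y_f\geq x_f$, the change is negative for small $\varepsilon$. This contradicts the choice of $y$ and proves \eqref{tight}.

The sets in the combination have size $c_p$ or $c_{p+1}$, so \eqref{tight} reads $|I\cap F|=\ell_{p,F}(|I|)$. Because $\ell_{p,F}$ is affine, averaging with the weights $\lambda_I$ yields
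\begin{equation}\label{average}
y(F)=\ell_{p,F}(y(E))=\ell_{p,F}(x(E)).
\end{equation}
Hence $y(F)\geq x(F)$ by \eqref{secant}, which forces $F=\emptyset$. Thus $y\geq x$, and $y(E)=x(E)$ gives $x=y\in\MAT$.
\end{proof}

\subsection{Separation}

If $x$ satisfies the cardinality bounds but lies outside $\MAT$, the same set $F$ yields a violated inequality. More precisely, the proof contains the following counterpart of the min-max relation of Edmonds~\cite{Edmonds1970} on which the separation routine of~\cite{MS} is based.

\begin{Corollary}
Let $x\in\mathbb{R}^E$ with $c_p\leq x(E)\leq c_{p+1}$. Then
\[
\max_{G\subseteq E}\,\bigl(x(G)-\ell_{p,G}(x(E))\bigr)
=\min\bigl\{\tfrac12\|x-z\|_1 : z\in\MAT,\ z(E)=x(E)\bigr\},
\]
and the set $F$ and the point $y$ constructed above attain the two optima.
\end{Corollary}

\begin{proof}
Let $G\subseteq E$, and let $z\in\MAT$ with $z(E)=x(E)$. Since $z$ satisfies \eqref{secant} and the coordinates of $x-z$ sum to zero,
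\[
x(G)-\ell_{p,G}(x(E))\leq x(G)-z(G)\leq\tfrac12\|x-z\|_1 .
\]
For $G=F$ and $z=y$, the first inequality is tight by \eqref{average}, whose derivation used only $c_p\leq x(E)\leq c_{p+1}$. The second is tight by the definition of $F$.
\end{proof}

\section{Concluding remarks}

The case analysis of~\cite{MS} disappears because we start from a point rather than from a valid inequality. The number $x(E)$ selects the two cardinalities that matter, and on the hyperplane through $x$ with constant coordinate sum, the constraints \eqref{FS}, \eqref{rank}, and \eqref{nn} all play the same role. Faces never enter, so the dimension of $\MAT$ needs no attention.

The approach of~\cite{FM} covers many more polytopes than ours. Even when it is specialized to matroids, however, one has to pass to an arbitrary linear objective, sort its coefficients, show that the greedy solutions are tight on the resulting chain of sets, and assemble a dual solution along that chain. In the proof of Theorem~\ref{main}, one set and one exchange replace these steps. Its only prerequisites are the matroid axioms and the existence of a nearest point in a compact set. Edmonds' description of the matroid polytope is obtained along the way, as the case $c=(0,1,\dots,r(E))$.

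The exchange step has no direct analogue for the common independent sets of two matroids, since the two matroids may call for different elements $e$ and $f$. This fits the answer to the question with which~\cite{MS} closes: Fujishige and Ma{\ss}berg~\cite{FM} showed that the corresponding systems do not in general describe the cardinality constrained (poly)matroid intersection polytope.

\end{document}
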